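\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{de}[thm]{Definition}
\newtheorem*{notat}{Notation and conventions}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Mor}{Mor}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\Bbbk}
\newcommand{\aff}{\mathbb{A}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\sym}{\mathbb{S}}
\newcommand{\hg}{\mathfrak{e}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mr}[1]{\mathrm{#1}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Pb}{\overline{\Phi}}
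\newcommand{\Qb}{\overline{Q}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\MHS}{\mathsf{MHS}}
\newcommand{\ser}{[\![q]\!]}

\title{Stable maps to Grassmannians and Hermite normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A theorem of Bagnarol determines recursively the $\sym_n$-equivariant Hodge numbers of all the spaces $\Mb_{0,n}(G(r,V),d)$ of genus $0$ stable maps to a Grassmannian. We give a short proof of it. The main step, the computation of the class of $\Mor_d(\pr^1,G(r,V))$ in the Grothendieck ring of varieties, is done by counting a set of pairs of matrices in two ways. It needs no compactification, and it gives the answer as a product.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\G=G(r,V)$ be the Grassmannian of $r$-dimensional quotients of a complex vector space $V$ of dimension $r+s$. A genus $0$ stable map to $\G$ consists of a nodal tree $C$ of projective lines, $n$ distinct smooth marked points on $C$, and a morphism $f:C\to\G$ whose contracted components each carry at least three special points (nodes or markings). Those of degree $d$ have a projective coarse moduli space $\Mb_{0,n}(\G,d)$ with finite quotient singularities \cite[Thm.\ 2]{FP97}. Its Hodge numbers can therefore be read off from an additive invariant, the Hodge-Grothendieck characteristic $\hg$.

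Manin \cite{Man98} computed an orbifold version of the virtual Poincar\'e polynomial of these spaces, for all flag varieties. The actual Betti numbers were found by Getzler and Pandharipande \cite{GP06} for projective spaces, and by L\'opez Mart\'in \cite{Lop14} for Grassmannians when $n=0$ and $d\le3$. Bagnarol \cite{Bag22} then obtained a recursion for $\hg(\Mb_{0,n}(\G,d))$, with its $\sym_n$-action, for all $V,r,n,d$.

His proof has two parts. The first follows \cite{GP06} and reduces the problem to the varieties $Q_d=\Mor_d(\pr^1,\G)$. The second, which is specific to Grassmannians, computes the classes $[Q_d]$. There the Quot scheme compactifying $Q_d$ is decomposed into relative Quot schemes, and these are shown to be locally trivial over the loci of constant splitting type. The classes of the fibers come from \cite{BFP19}, and that of the total space from Str{\o}mme's Bia{\l}ynicki-Birula decomposition \cite{Str87}.

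The purpose of this paper is to give a simpler proof of Bagnarol's theorem (Theorem \ref{main}), including the underlying identities in the Grothendieck rings of varieties. The essential change is in the second part. A morphism $\pr^1\to\G$ with a prescribed value at $\infty$ is an $r\times s$ matrix $T$ of rational functions vanishing at $\infty$. We count the pairs $(H,T)$ in which $H$ is a denominator of $T$ in Hermite normal form. For fixed $H$, the matrices $T$ form a vector space. For fixed $T$, the matrices $H$ are the multiples of a least denominator. Comparing the two counts gives at once
\begin{equation}\label{product}
\sum_{d\ge0}[Q_d]\,q^d=[\G]\prod_{i=1}^{s}\frac{1-\LL^iq}{1-\LL^{r+i}q}\,,\qquad \LL=[\aff^1]\,.
\end{equation}
For the first part we keep the idea of \cite{GP06}, which is the dissymmetry theorem for trees \cite{BLL97}. We apply it directly to isomorphism classes of stable maps, so that no boundary stratum has to be identified as a variety. The general facts about $\hg$ that we quote in \S\ref{sec:hg} are also quoted in \cite{Bag22}, and no result proved in that paper is used.

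What we offer is the proof rather than the formula. Indeed, \eqref{product} also follows by combining \cite{Bag22} with the product formula for Quot schemes of Chen \cite{Che01} and Monavari and Ricolfi \cite{MR24}, which rests on torus actions. As a point count it is of Gindikin-Karpelevich type (cf.\ \cite[\S1.2]{Man98} and \cite{BFK09}), and sums over matrices weighted by their denominators are classical in the theory of Eisenstein series (cf.\ \cite{Shi97}). The dictionary between morphisms and rational matrices is due to Martin and Hermann \cite{MH78}, and Hermite forms are a standard tool for counting polynomial matrices (see \cite{Lie17}). For $s=1$, our double count is the usual removal of a greatest common divisor, as in \cite{Man98,GP06,BEMSV26}.

Section \ref{sec:rings} sets up the Grothendieck rings. Section \ref{sec:stable} contains the reduction to $Q_d$, and Section \ref{sec:mor} the proof of \eqref{product}. In Section \ref{sec:betti} we assemble the recursion and work out an example.

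\begin{notat}
The ground field $\K$ is algebraically closed of characteristic $0$; it is $\C$ wherever stable maps or Hodge structures appear. Varieties are reduced and quasi-projective, possibly reducible, and points are closed points. We assume $r,s\ge1$ and write $V=\K^r\oplus\K^s$. A point of $\G$ is identified with the kernel of the quotient, and $o\in\G$ is the point $0\oplus\K^s$. Statements of \cite{Bag22} are numbered as in the arXiv version of November 2019.
\end{notat}

\section{Preliminaries on Grothendieck rings}\label{sec:rings}

\subsection{Constructible bijections}

For a finite group $\Gamma$, the group $K_0^\Gamma(\Var)$ is generated by the classes of varieties with a $\Gamma$-action, with the relations $[X]=[Y]+[X\setminus Y]$ for $Y\subseteq X$ closed and invariant. We omit $\Gamma$ when it is trivial.

\begin{de}
A map $\theta:X\to Y$ between the sets of points of two varieties is constructible if its graph is a constructible subset of $X\times Y$.
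\end{de}

By Chevalley's theorem, $\theta$ is constructible if its graph can be described by algebraic conditions and quantifiers over varieties. In particular, this holds if $\theta\circ\pi$ is a morphism for some surjective morphism of varieties $\pi:P\to X$. The following fact is well known.

\begin{lmm}\label{bij}
If there is a $\Gamma$-equivariant constructible bijection $X\to Y$, then $[X]=[Y]$ in $K_0^\Gamma(\Var)$.
\end{lmm}

\begin{proof}
The interior of a constructible set in its closure is dense. By Noetherian induction, the graph is thus a finite disjoint union of invariant locally closed subvarieties. Their coproduct maps bijectively to $X$ and to $Y$, so we may assume that the bijection is a morphism. In characteristic $0$, a bijective morphism is finite \'etale of degree $1$, hence an isomorphism, over a dense open subset of $Y$. The largest such subset is invariant. Remove it and its preimage, and use Noetherian induction again.
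\end{proof}

The Schubert cells show that $[\G]$ is the Gaussian binomial coefficient $\binom{r+s}{r}_{\LL}$. Over each cell, completing the echelon basis of a subspace by standard vectors gives a section of the orbit map $\mr{GL}(V)\to\G$. We thus fix a map
\[
y\mapsto g_y\in\mr{GL}(V)\,,\qquad g_y\,o=y\,,
\]
which is regular on each Schubert cell of $\G$.

\subsection{Graded $\sym$-varieties}

A graded $\sym$-variety $X$ is a collection of $\sym_n$-varieties $X(n,d)$, for $n,d\ge0$. Its class is $[X]=\sum_{n,d}[X(n,d)]q^d$ in $K_0^\sym(\Var)\ser$, where $K_0^\sym=\prod_nK_0^{\sym_n}$. Let $S_n$ be a single point in bidegree $(n,0)$, and let $s_n=[S_n]$. Put $(DX)(n,d)=X(n+1,d)$ and
\begin{align*}
(X\boxtimes Y)(n,d)&=\coprod_{a+b=d}\ \coprod_{i+j=n}\Ind_{\sym_i\times\sym_j}^{\sym_n}\bigl(X(i,a)\times Y(j,b)\bigr)\,,\\
(X\circ Y)(n,d)&=\coprod_{a+b=d}\ \coprod_{i\ge0}\bigl(X(i,a)\times Y^{\boxtimes i}(n,b)\bigr)/\sym_i\qquad\text{if }Y(0,0)=\emptyset\,.
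\end{align*}
These operations induce a derivation $D$, a product and a composition $\circ$ on $K_0^\sym(\Var)\ser$ (see \cite[\S\S2--3]{GP06}).

\subsection{Classes of Hodge structures}\label{sec:hg}

Let $K_0^{\sym_n}(\MHS)$ be the Grothendieck group of rational mixed Hodge structures with an $\sym_n$-action. The Hodge-Grothendieck characteristic of an $\sym_n$-variety $X$ is the element $\hg(X)=\sum_i(-1)^i[H^i_{\mr c}(X,\Q)]$ of this group. We write $\LL$ also for $\hg(\aff^1)$. If $X$ is projective with finite quotient singularities, then $H^i(X,\Q)$ is pure of weight $i$ \cite[Thm.\ 2.43]{PS08}, so $(-1)^i[H^i(X,\Q)]$ is the weight $i$ part of $\hg(X)$.

A class is Tate if it is a $\Z[\LL^{\pm1}]$-linear combination of representations of $\sym_n$. The group $K_0^{\sym_n}(\MHS)$ is free over $\Z[\LL^{\pm1}]$, on the simple objects up to Tate twist, and the Tate classes form a direct summand. Hence nonzero polynomials in $\LL$ can be cancelled, and a class is Tate if its product with such a polynomial is.

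The Frobenius characteristic identifies series of Tate classes with elements of $\Q[\LL^{\pm1}][\![q,p_1,p_2,\dots]\!]$, where $p_m$ is the $m$-th power sum. Then $s_1=p_1$, $s_2=(p_1^2+p_2)/2$ and $D=\partial/\partial p_1$. The composition $a\circ b$ is plethysm: each $p_m$ in $a$ is replaced by $b(\LL^m,q^m,p_m,p_{2m},\dots)$. With $\mu$ the M\"obius function, set
\[
F=\prod_{m\ge1}(1+p_m)^{\frac1m\sum_{j\mid m}\mu(m/j)\LL^j}=1+\LL s_1+(\LL^2-\LL)s_2+\cdots.
\]

\begin{prop}[{\cite[\S5]{GP06}}]\label{facts}
The following statements hold.
\begin{enumerate}[label=(\roman*)]
\item The map $\hg:K_0^\sym(\Var)\ser\to K_0^\sym(\MHS)\ser$ is a ring homomorphism that commutes with $\circ$ and $D$.
\item If a connected algebraic group $A$ acts on an $\sym_n$-variety $X$, commuting with $\sym_n$, with finite stabilizers and with quotient variety $X/A$, then $\hg(X)=\hg(A)\,\hg(X/A)$.
\item The spaces $\mr F(\pr^1,n)$ of $n$-tuples of distinct points of $\pr^1$ satisfy Getzler's formula $\sum_{n\ge0}\hg(\mr F(\pr^1,n))=(1+p_1)F$.
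\end{enumerate}
\end{prop}

\section{Motivic relations for genus $0$ stable maps}\label{sec:stable}

Let $\Mb$ be the graded $\sym$-variety with $\Mb(n,d)=\Mb_{0,n}(\G,d)$, and let $M\subseteq\Mb$ be the locus where the curve is smooth. In this section we express $\hg(\Mb)$ through the classes $\hg(Q_d)$.

\subsection{Cutting and gluing}

\begin{de}
A rooted map is a stable map with an additional marked point, the root. Rooted maps are parametrized by $D\Mb$. We denote by $\Pb\subseteq D\Mb$ and $\Phi\subseteq DM$ the loci where the root is sent to $o$.
\end{de}

A rooted map $u$ that sends the root to $y$ is $g_yu^0$ for a unique $u^0\in\Pb$. By a flag of a nodal curve we mean a node together with a component through it.

\begin{prop}\label{cut}
The isomorphism classes of stable maps with a chosen component, node or flag are in equivariant bijection with the points of
\[
X_{\mr{comp}}=M\circ(S_1\amalg\Pb)\,,\quad X_{\mr{node}}=\G\times(S_2\circ\Pb)\,,\quad X_{\mr{flag}}=\G\times(\Pb\boxtimes\Pb)\,,
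\]
respectively.
\end{prop}

\begin{proof}
Stability is a condition on each component with its special points, so it is preserved by cutting at nodes and by gluing.

Let $C'$ be a chosen component, and number its $i$ special points. Then $f|_{C'}$ is a point of some $M(i,a)$. Each special point is either a marking, which we record as a point of $S_1$, or a node at which a rooted map $u$ is attached, which we record as $u^0\in\Pb$. Since $f|_{C'}$ determines the image of that node, $u$ can be recovered from $u^0$ and glued back. Isomorphism classes of such numbered data thus correspond to the points of the varieties $M(i,a)\times(S_1\amalg\Pb)^{\boxtimes i}(n,d-a)$. Forgetting the numbering is the quotient by $\sym_i$.

Cutting at a node with image $y$ gives two rooted maps $u_1,u_2$, which we record as $(y,u_1^0,u_2^0)$. The choice of a flag at this node is an ordering of the two.
\end{proof}

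\begin{thm}\label{trees}
In $K_0^\sym(\Var)\ser$ we have
\begin{gather}
D[\Mb]=[\G][\Pb]\,,\qquad D[M]=[\G][\Phi]\,,\label{der}\\
[\Pb]=[\Phi]\circ(s_1+[\Pb])\,,\label{rooted}\\
[\Mb]=[M]\circ(s_1+[\Pb])+[\G]\bigl(s_2\circ[\Pb]-[\Pb]^2\bigr)\,.\label{unrooted}
\end{gather}
\end{thm}

\begin{proof}
We give an equivariant bijection for each identity, and then check that Lemma \ref{bij} applies. For \eqref{der}, send $u$ to $(y,u^0)$. For \eqref{rooted}, cut as in Proposition \ref{cut} around the component that contains the root, leaving the root in place.

For \eqref{unrooted}, associate with a curve $C$ the tree whose vertices are the components and the nodes of $C$, and whose edges are the flags. In a finite tree, all paths of maximal length have the same midpoint. Here such a path ends in components, so its length is even and the midpoint is a vertex $c$. Send each edge to its endpoint farther from $c$, and an extra symbol $\ast$ to $c$. This is a bijection
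\[
\{\ast\}\sqcup\{\text{flags of }C\}\longrightarrow\{\text{components of }C\}\sqcup\{\text{nodes of }C\}
\]
that commutes with all isomorphisms of curves. By Proposition \ref{cut}, it induces an equivariant bijection $\Mb\amalg X_{\mr{flag}}\to X_{\mr{comp}}\amalg X_{\mr{node}}$, as required.

It remains to check constructibility in each bidegree $(n,d)$. There are finitely many combinatorial types, a type being a dual tree with its markings, its degrees and the chosen flag, if any. For each type, consider the variety that parametrizes, for every component, a morphism $\pr^1\to\G$ of the given degree and distinct special points on $\pr^1$, such that the two images of each node agree. Decompose it according to the Schubert cells that contain the images of the special points. Over each piece, all the $g_y$ involved are regular. Translating the tautological families and gluing them along sections therefore gives families of stable maps, hence morphisms to the coarse spaces. So the coproduct of the pieces surjects onto the source of our bijection, and the composite map to the target is a morphism.
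\end{proof}

Identity \eqref{unrooted} is \cite[Thm.\ 3.14]{Bag22}, and \eqref{rooted} multiplied by $[\G]$ is \cite[Cor.\ 3.15]{Bag22}.

\subsection{Maps with smooth domain}

The variety $M(n,d)$ is empty if $d=0$ and $n\le2$. Otherwise it is the quotient of $Q_d\times\mr F(\pr^1,n)$ by $\mr{PGL}_2$, which acts with finite stabilizers and has class $\LL^3-\LL$. In these cases Proposition \ref{facts}(ii) gives
\begin{equation}\label{open}
(\LL^3-\LL)\,\hg(M(n,d))=\hg(Q_d)\,\hg(\mr F(\pr^1,n))\,.
\end{equation}

\section{Morphisms from $\pr^1$ and their denominators}\label{sec:mor}

Let $B_d\subseteq Q_d$ be the variety of based morphisms, i.e., those with $f(\infty)=o$. The constructible bijection $(y,f)\mapsto g_yf$ shows that $[Q_d]=[\G][B_d]$, so our task is to compute $[B_d]$.

\subsection{Lattices and rational matrices}

Let $R=\K[z]$. A lattice of colength $d$ is a submodule $\Lambda\subseteq R^s$ with $\dim_\K R^s/\Lambda=d$. A Hermite matrix is a lower triangular $s\times s$ matrix $H=(h_{ij})$ over $R$ with monic diagonal entries and $\deg h_{ij}<\deg h_{ii}$ for $j<i$.

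If $\deg h_{ii}=d_i$, then row $i$ has $i\,d_i$ free coefficients. The Hermite matrices with $\deg\det H=d$ thus form a disjoint union $\mc H_d$ of affine spaces, and
\begin{equation}\label{zeta}
\zeta(q):=\sum_{d\ge0}[\mc H_d]\,q^d=\prod_{i=1}^s\frac1{1-\LL^iq}\,.
\end{equation}

\begin{lmm}[Hermite normal form]\label{hermite}
The map $H\mapsto HR^s$ is a bijection from $\mc H_d$ to the set of lattices of colength $d$.
\end{lmm}

\begin{proof}
Given $\Lambda$, consider its vectors whose first $i-1$ coordinates vanish. Their $i$-th coordinates form a nonzero ideal, and $h_{ii}$ must be its monic generator. By successive Euclidean divisions, exactly one of these vectors has $i$-th coordinate $h_{ii}$ and $j$-th coordinate of degree less than $\deg h_{jj}$ for all $j>i$. It must be column $i$ of $H$. These columns generate $\Lambda$, whose colength is then $\sum_i\deg h_{ii}$.
\end{proof}

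A matrix over $\K(z)$ is strictly proper if its entries vanish at $\infty$. An $r\times s$ matrix $T$ over $\K(z)$ has a lattice of denominators
\[
\Lambda_T=\{v\in R^s\mid Tv\in R^r\}\,.
\]

\begin{lmm}[cf.\ \cite{MH78}]\label{dict}
The points of $B_d$ correspond bijectively to the strictly proper $r\times s$ matrices $T$ for which $\Lambda_T$ has colength $d$. Away from the poles of $T$, the corresponding morphism sends $a$ to the graph $\{(T(a)v,v)\mid v\in\K^s\}$.
\end{lmm}

\begin{proof}
The graphs of linear maps $\K^s\to\K^r$ form an affine chart of $\G$ with origin $o$. Since $\G$ is projective, a based morphism $f$ is the same as a rational map $T$ to this chart with $T(\infty)=0$. Let $\mc E\subseteq V\otimes\mc O_{\pr^1}$ be the subbundle defined by $f$. Its sections over $\aff^1$ are the polynomial vectors of the form $(Tv,v)$. The projection $\mc E\to\mc O_{\pr^1}^s$ is an isomorphism at $\infty$, so it is injective with cokernel $R^s/\Lambda_T$. Hence $\deg f=-\deg\mc E=\dim_\K R^s/\Lambda_T$.
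\end{proof}

\subsection{The double count}

\begin{thm}\label{mor}
In $K_0(\Var)\ser$ we have $\sum_{d\ge0}[Q_d]\,q^d=[\G]\,Z$, where
\[
Z=\frac{\zeta(\LL^rq)}{\zeta(q)}=\prod_{i=1}^{s}\frac{1-\LL^iq}{1-\LL^{r+i}q}\,.
\]
\end{thm}

\begin{proof}
Let $W_d$ be the set of pairs $(H,T)$, where $H\in\mc H_d$ and $T$ is a strictly proper $r\times s$ matrix such that $TH$ is polynomial. Equivalently, $T=N/\det H$, where $N$ has polynomial entries of degree less than $d$ and $\det H$ divides $NH$. As $\det H$ is monic, this divisibility is a system of linear equations in $N$ with coefficients regular on $\mc H_d$. Thus $W_d$ is a closed subvariety of $\mc H_d\times\aff^{rsd}$.

First fix $H$. A row vector over $\K(z)$ is congruent modulo polynomials to a unique strictly proper one. So each row of $T$ ranges over a vector space isomorphic to
\[
R^{1\times s}H^{-1}/R^{1\times s}\cong R^{1\times s}/R^{1\times s}H\,,
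\]
which has dimension $\deg\det H=d$. The linear system therefore has constant rank, $W_d$ is a vector bundle of rank $rd$ over $\mc H_d$, and
\begin{equation}\label{first}
[W_d]=\LL^{rd}[\mc H_d]\,.
\end{equation}

Now fix $T$, corresponding to $f\in B_\delta$, and write $\Lambda_T=H_0R^s$ with $H_0\in\mc H_\delta$. The condition on $H$ is that $HR^s\subseteq H_0R^s$. By Lemma \ref{hermite}, this means that $HR^s=H_0H'R^s$ for a unique $H'\in\mc H_{d-\delta}$. We obtain a bijection
\[
\coprod_{\delta=0}^dB_\delta\times\mc H_{d-\delta}\longrightarrow W_d\,,\qquad(f,H')\mapsto(H,T)\,.
\]
It is constructible. Indeed, nested lattices of the same colength are equal, so its graph is described by two conditions: $f(a)$ is the graph of $T(a)$ whenever $\det H(a)\neq0$, and there is an $H_0\in\mc H_\delta$ such that $TH_0$ and $H^{-1}H_0H'$ are polynomial. By Lemma \ref{bij},
\begin{equation}\label{second}
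[W_d]=\sum_{\delta=0}^d[B_\delta][\mc H_{d-\delta}]\,.
\end{equation}

Together, \eqref{first} and \eqref{second} say that $\zeta(\LL^rq)=\zeta(q)\sum_d[B_d]q^d$.
\end{proof}

\subsection{Comparison with the Quot scheme}

This subsection is not needed for the Betti numbers. It recovers the form in which $[Q_d]$ is given in \cite[Thm.\ 4.14]{Bag22}. Let $\Qb_d$ be the Quot scheme of quotients of $V\otimes\mc O_{\pr^1}$ of rank $r$ and degree $d$, and let
\[
\Omega(q)=\prod_{i=1}^s\sum_{m\ge0}[\pr^m](\LL^{i-1}q)^m=\zeta(q)\prod_{i=1}^s\frac1{1-\LL^{i-1}q}\,.
\]

\begin{prop}\label{quot}
In $K_0(\Var)\ser$ we have $\sum_d[\Qb_d]\,q^d=\Omega(q)\sum_d[Q_d]\,q^d$.
\end{prop}

\begin{proof}
Let $\mc H^\infty_b$ be the variety of Hermite matrices in the variable $w=1/z$ with determinant $w^b$. By Lemma \ref{hermite}, it parametrizes the submodules of colength $b$ of $\mc O_{\pr^1,\infty}^s$. The diagonal entries are powers of $w$, so $\sum_b[\mc H_b^\infty]q^b=\prod_i(1-\LL^{i-1}q)^{-1}$.

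As in \cite{Bag22}, we pass from the kernel of a quotient to its saturation. This is $g_y\mc E$, where $\mc E$ is the subbundle of a based morphism $f\in B_\delta$, for unique $y$ and $f$. With $T$ and $H_0$ as above, the columns of $\binom{TH_0}{H_0}$ are a basis of $\mc E$ over $\aff^1$, and those of $\binom{T}{I}$ are a basis near $\infty$. In these bases, each subsheaf of finite colength of $\mc E$ is the kernel of $\mc E\to\coker H'\oplus\coker H''$ for unique $H'\in\mc H_a$ and $H''\in\mc H^\infty_b$. This gives a bijection
\[
\coprod_{\delta+a+b=d}\G\times B_\delta\times\mc H_a\times\mc H_b^\infty\longrightarrow\Qb_d\,.
\]
To see that it is constructible, adjoin to the parameters the constructible functions $g_y$, $H_0$ and $T$. The two cokernels are finite and free over the parameter space, because $H'$ and $H''$ are triangular with monic diagonal entries. We therefore get a flat family of quotients, hence a morphism to $\Qb_d$, and Lemma \ref{bij} applies.
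\end{proof}

With Theorem \ref{mor}, this also reproves the formula $\sum_d[\Qb_d]q^d=[\G]\,Z\,\Omega(q)$ of \cite{Che01,MR24}.

\section{The recursion for the Betti numbers}\label{sec:betti}

We can now state Bagnarol's recursion with all its inputs explicit. Let
\[
U=(1+s_1)(1+\LL s_1)+(\LL^2-\LL)s_2
\]
be the part of $(1+p_1)F$ with $n\le2$.

\begin{thm}\label{main}
The series $\hg(M)$, $\varphi=\hg(\Pb)$ and $\hg(\Mb)$ are Tate, and they are determined recursively by
\begin{align}
\hg(M)&=\hg(\G)\,\frac{Z\,(1+p_1)F-U}{\LL^3-\LL}\,,\label{a}\\
\varphi&=\frac{ZF-1-\LL s_1}{\LL^2-\LL}\circ(s_1+\varphi)\,,\label{b}\\
\hg(\Mb)&=\hg(M)\circ(s_1+\varphi)+\hg(\G)\,(s_2\circ\varphi-\varphi^2)\,,\label{c}
\end{align}
where $\varphi$ has no constant term. For all $n$ and $d$, the odd cohomology of $\Mb_{0,n}(\G,d)$ vanishes and $H^{2i}$ has Hodge type $(i,i)$. As a representation of $\sym_n$, the group $H^{2i}$ is the coefficient of $\LL^iq^d$ in the $\sym_n$-component of $\hg(\Mb)$.
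\end{thm}

\begin{proof}
Summing \eqref{open} over $n$ and $d$, and using Theorem \ref{mor} and Proposition \ref{facts}(iii), we get \eqref{a}. Since $D((1+p_1)F)=(\LL+1)F$ and $DU=(\LL+1)(1+\LL s_1)$, it follows from \eqref{der} that $\hg(\Phi)$ is the fraction in \eqref{b}. So \eqref{b} and \eqref{c} are the images under $\hg$ of \eqref{rooted} and \eqref{unrooted}.

Grade all series by $n+d$. As $\Phi(0,0)$ and $\Phi(1,0)$ are empty, the degree $m$ part of the right-hand side of \eqref{b} involves only the parts of $\varphi$ of degree less than $m$. By induction, \eqref{b} determines $\varphi$ and shows that it is Tate. Then \eqref{c} does the same for $\hg(\Mb)$, and the last assertions follow from purity.
\end{proof}

The series $\hg(M)$ can be eliminated. The result is an equivariant analogue of Manin's equations \cite[(2.12), (2.13)]{Man98}; for $d=0$, compare also \cite{CKL23}.

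\begin{cor}\label{short}
We have $Z\cdot\bigl(F\circ(s_1+\varphi)\bigr)=1+\LL s_1+\LL^2\varphi$ and
\[
(\LL+1)\,\hg(\Mb)=\hg(\G)\bigl(\varphi-s_2+\LL\,(s_2\circ\varphi-\varphi^2)\bigr)\,.
\]
\end{cor}

\begin{proof}
Put $x=s_1+\varphi$. Then \eqref{b} reads $Z\cdot(F\circ x)=1+\LL x+(\LL^2-\LL)\varphi$, which is the first identity. Substituting it into \eqref{a} composed with $x$ gives
\[
(\LL+1)\,\hg(M)\circ x=\hg(\G)\bigl((1+x)\varphi-s_2\circ x\bigr)\,.
\]
Now use $s_2\circ x=s_2+s_1\varphi+s_2\circ\varphi$ and \eqref{c}.
\end{proof}

\subsection{Degree $2$ maps to $G(2,4)$}

For $r=s=2$ we have $\hg(\G)=1+\LL+2\LL^2+\LL^3+\LL^4$ and
\[
\frac{Z-1}{\LL^2-\LL}=(\LL+1)^2q+(\LL^6+2\LL^5+2\LL^4-\LL^2)q^2+\cdots.
\]
Let $\varphi_1q+\varphi_2q^2+\cdots$ be the part of $\varphi$ with $n=0$. Then \eqref{b} gives $\varphi_1=(\LL+1)^2$, hence $s_2\circ\varphi_1=1+2\LL+4\LL^2+2\LL^3+\LL^4$, and
\begin{align*}
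\varphi_2&=(\LL^6+2\LL^5+2\LL^4-\LL^2)+\LL\varphi_1^2+s_2\circ\varphi_1\\
&=1+3\LL+7\LL^2+8\LL^3+7\LL^4+3\LL^5+\LL^6\,.
\end{align*}
By Corollary \ref{short} and \eqref{der},
\begin{align*}
\hg(\Mb_{0,0}(\G,2))&=\hg(\G)\,(1+2\LL+3\LL^2+3\LL^3+2\LL^4+\LL^5)\,,\\
\hg(\Mb_{0,1}(\G,2))&=\hg(\G)\,\varphi_2\,s_1\,.
\end{align*}
The even Betti numbers of these two spaces are therefore
\[
1,3,7,11,14,14,11,7,3,1\qquad\text{and}\qquad1,4,12,22,33,36,33,22,12,4,1\,,
\]
as found in \cite[\S5]{Bag22}.

\end{document}
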